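\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mv}{mv}
\DeclareMathOperator{\dt}{dt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Lattice Delone simplices and Hadamard's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest relative volume of a $d$-dimensional lattice
Delone simplex is $\bigl((\sigma+o(1))\sqrt d\,\bigr)^d$, where $\sigma$
is the supremum of the normalized covering radii of stable lattices, a
constant between $1/2$ and $0.594$. The previous bounds were roughly
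$(\sqrt d/4)^d$ and $(d/2e)^d$. This answers a question of Santos,
Sch\"urmann and Vallentin.
\end{abstract}

\maketitle

\section*{Background}

Let $\Lambda$ be a lattice of full rank in Euclidean space $\R^d$. A
$d$-simplex is a \textit{Delone simplex} of $\Lambda$ if its vertices
are the only lattice points in its closed circumscribed ball. The notion
can be stated without a metric. A lattice simplex is Delone for some
inner product exactly when there is a quadratic polynomial, with positive
definite quadratic part, that vanishes at the vertices and is positive
at all other lattice points. These simplices are the cells of the
triangulations on which Voronoi \cite{Vor08} based his second reduction
theory of positive definite forms.

The \textit{Voronoi cell} $V(\Lambda)$ consists of the points that have
the origin as a nearest lattice point. It is a convex body, symmetric
about the origin, whose translates by $\Lambda$ tile $\R^d$. Its
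circumradius $\mu(\Lambda)$ is the \textit{covering radius} of $\Lambda$.
The lattice is \textit{stable} if $\det\Lambda=1$ and every nonzero
sublattice, of any rank, has determinant at least $1$. Put
\[
\sigma=\sup\Bigl\{\frac{\mu(\Lambda)}{\sqrt k}\;:\;k\ge1,\
\Lambda\subset\R^k\text{ stable}\Bigr\}.
\]
The lattice $\Z^k$ shows that $\sigma\ge1/2$. Whether equality holds is
an open problem. Shapira and Weiss \cite{SW16} proved that it would imply
Minkowski's conjecture on products of inhomogeneous linear forms.

Upper bounds for $\sigma$ come from convex geometry. Let $L_{\rm sym}$ be
the supremum of the isotropic constants of centrally symmetric convex
bodies, over all dimensions. Regev and Stephens-Davidowitz
\cite[Section~6]{RS24} showed that the mean of $\|x\|^2$ over the Voronoi
cell of a stable lattice in $\R^k$ is at most $kL_{\rm sym}^2$. Magazinov
\cite{Mag20} showed that this mean is at least $\mu(\Lambda)^2/3$ for
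every lattice. Thus $\sigma\le\sqrt3\,L_{\rm sym}$, and $\sigma$ is
finite by the slicing theorem of Klartag and Lehec \cite{KL25}. (For
another proof of finiteness see \cite{LRR26}.) A recent preprint of Kipp
and Milman \cite[Theorem~1.1]{KM26} proves $L_{\rm sym}<e^{-1.0704}$,
which gives
\begin{equation}\label{eq:sigma}
\tfrac12\le\sigma<0.594 .
\end{equation}
We use that preprint only for numerical values.

\section*{Bounds for relative volume}

The \textit{relative volume} of a simplex $L$ with vertices in $\Lambda$
is $d!\vol(L)/\det\Lambda$. This is the index of the affine lattice that
the vertices generate. Delone \cite{Del37} asked for its maximum $\mv(d)$
over all $d$-dimensional Delone simplices. The sequence $\mv(d)$ is
nondecreasing \cite{SSV07}. It equals $1$ for $d\le4$, and its next three
values are $2$, $3$ and $5$, by Baranovskii \cite{Bar73}, Baranovskii and
Ryshkov \cite{BR98}, and Dutour Sikiri\'c \cite{Dut17}.

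Ryshkov \cite{Rys76}, and later Erdahl and Rybnikov \cite{ER02}, gave
lower bounds linear in $d$. Santos, Sch\"urmann and Vallentin
\cite{SSV07} then used Hadamard matrices to prove
\begin{equation}\label{eq:ssv}
\mv(d)\ge\frac{(d+1)^{(d+3)/2}}{4^d}\qquad\text{for }d=2^r-1 .
\end{equation}
In the other direction, an argument of Lov\'asz
\cite[Lemma~14.2.5]{DL97} gives $\mv(d)\le2^dd!/\binom{2d}{d}$, which is
$(d/2e)^d$ up to a polynomial factor. We know of no later asymptotic
improvement of either bound. It was left open in \cite{SSV07} whether
$\log\mv(d)/(d\log d)$ converges.

We answer this question and also identify the exponential factor in
$\mv(d)$. The natural point of comparison is \textit{Hadamard's bound}
$(d+1)^{(d+1)/2}/2^d$ for the relative volume of a simplex in the unit
cube of $\Z^d$. Our first result gains a factor $2^{d-o(d)}$ over
\eqref{eq:ssv} and comes within a subexponential factor of Hadamard's
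bound in every dimension.

\begin{theorem}\label{thm:lower}
If $d=2^r-1$, then
\[
\mv(d)\ \ge\ \prod_{j=2}^r\bigl(2^{j-1}-1\bigr)^{\binom rj}
\ \ge\ \frac{(d+1)^{(d+1)/2}}{2^d}\,e^{-4(d+1)^{0.585}} .
\]
For arbitrary $d$ we have
$\mv(d)\ge\bigl(\sqrt d/2\bigr)^d\,e^{-O(d^{4/5})}$.
\end{theorem}

For instance $\mv(15)\ge567$, where \eqref{eq:ssv} gives $64$. The second
result improves Lov\'asz's bound by a factor $d^{d/2-o(d)}$, and the third
shows that its constant is the correct one.

\begin{theorem}\label{thm:upper}
For all $d$ we have $\mv(d)\le\sigma^d\,(d+1)^{(d+1)/2}$.
\end{theorem}

\begin{theorem}\label{thm:limit}
The sequence $\mv(d)^{1/d}/\sqrt d$ converges, and
\[
\lim_{d\to\infty}\frac{\mv(d)^{1/d}}{\sqrt d}=\sigma .
\]
\end{theorem}

Since $\sigma$ is finite, taking logarithms settles the question of
\cite{SSV07}.

\begin{corollary}
We have $\log\mv(d)=\frac12d\log d+d\log\sigma+o(d)$. In particular,
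\[
\lim_{d\to\infty}\frac{\log\mv(d)}{d\log d}=\frac12 .
\]
\end{corollary}

We do not determine the numerical value of $\sigma$. The next corollary
shows that proving the limit in Theorem~\ref{thm:limit} to be $1/2$ is
at least as hard as proving Minkowski's conjecture.

\begin{corollary}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\mu(\Lambda)\le\sqrt k/2$ for all $k$ and all stable lattices
$\Lambda\subset\R^k$.
\item[(ii)] $\mv(d)\le(d+1)^{(d+1)/2}/2^d$ for all $d$.
\item[(iii)] $\mv(d)^{1/d}/\sqrt d\to1/2$.
\end{enumerate}
They imply Minkowski's conjecture. They hold if cubes have the largest
isotropic constant among centrally symmetric convex bodies.
\end{corollary}

\begin{proof}
Statement (i) says that $\sigma=1/2$. So (i) implies (ii) by
Theorem~\ref{thm:upper}, (ii) implies (iii) by Theorem~\ref{thm:lower},
and (iii) implies (i) by Theorem~\ref{thm:limit}. The consequence for
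Minkowski's conjecture is the result of \cite{SW16}. If cubes are
extremal, then $L_{\rm sym}=1/\sqrt{12}$ and hence $\sigma\le1/2$.
\end{proof}

\section*{Proof of Theorem 1}

A \textit{Hadamard matrix} is a square $\pm1$ matrix with orthogonal
rows. We call its size a \textit{Hadamard order}. Two facts about these
numbers will be needed.
\begin{enumerate}
\item[(H1)] The largest Hadamard order not exceeding $x$ is
$x-O(x^{0.525})$. Indeed, $2(p+1)$ is a Hadamard order for every odd
prime $p$ \cite{Pal33}, and $[x-x^{0.525},x]$ contains a prime for all
large $x$ \cite{BHP01}.
\item[(H2)] For each positive integer $q$, the number $2^tq$ is a
Hadamard order for all large $t$ \cite{Seb76}.
\end{enumerate}

As in \cite{SSV07}, our vertices are the rows of a Sylvester--Hadamard
matrix. What changes is the lattice, together with the metric. The rows
generate a lattice with a triangular basis whose diagonal entries are
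powers of two, a structure familiar from Construction~D and the
Barnes--Wall lattices \cite{CS88}. We refine this lattice level by level,
and give each level much less weight in the metric than the previous
one. For use in Theorem~\ref{thm:limit}, we let the coordinates be
vectors in $\R^k$.

\begin{proposition}\label{prop:construction}
Let $k,r\ge1$ and let $\Lambda\subset\R^k$ be a lattice. For
$j=2,\dots,r$ let $X_j$ be a nonsingular $k\times k$ matrix whose columns
belong to $2^{-j}\Lambda$ and to the interior of $V(\Lambda)$. Then there
is a Delone simplex of dimension $k2^r-1$ and relative volume
\[
\prod_{j=2}^r\left(\frac{2^{jk}\,|\det X_j|}{\det\Lambda}
\right)^{\binom rj}.
\]
\end{proposition}

\begin{proof}
Put $M_0=\Z^k$, $M_1=2\Z^k$, and $M_j=X_j^{-1}\Lambda$ for $j\ge2$. Then
$M_j\supseteq2^j\Z^k$ for all $j$, and for $j\ge2$ the index is
$2^{jk}|\det X_j|/\det\Lambda$. Let $e_1,\dots,e_k$ be the standard basis
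of $\R^k$. Since $\pm X_je_a$ is interior to $V(\Lambda)$,
\begin{equation}\label{eq:interior}
\|X_j(\pm e_a+u)\|>\|X_je_a\|\qquad\text{for }j\ge2,\
u\in M_j\setminus\{0\}.
\end{equation}

We work in the $k2^r$-dimensional space of maps $f$ from the subsets of
$\{1,\dots,r\}$ to $\R^k$. By M\"obius inversion, each such map has a
unique expansion $f(J)=\sum_{I\subseteq J}\hat f(I)$. Consider the
lattices
\[
\Gamma_0=\{f:\hat f(I)\in2^{|I|}\Z^k\text{ for all }I\}\ \subseteq\
\Gamma=\{f:\hat f(I)\in M_{|I|}\text{ for all }I\}
\]
and the $k2^r$ points
\[
v_{a,S}(J)=(-1)^{|S\cap J|}e_a,\qquad 1\le a\le k,\quad
S\subseteq\{1,\dots,r\}.
\]
By the binomial theorem, $\hat v_{a,S}(I)$ is $(-2)^{|I|}e_a$ if
$I\subseteq S$ and is $0$ otherwise. This system is triangular, so the
$v_{a,S}$ form a basis of $\Gamma_0$.

Let $\tau(f)$ be the sum of the coordinates of $f(\emptyset)$, and let
$\Gamma^1=\{f\in\Gamma:\tau(f)=1\}$. This is an affine lattice of
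dimension $k2^r-1$, and the $v_{a,S}$ are the vertices of a
full-dimensional simplex in it. They affinely generate
$\Gamma_0\cap\Gamma^1$. As $\tau(\Gamma)=\tau(\Gamma_0)=\Z$, the relative
volume of the simplex is
$[\Gamma:\Gamma_0]=\prod_j[M_j:2^j\Z^k]^{\binom rj}$, as claimed.

It remains to show that the simplex is Delone. For $j=1,\dots,r$ we
construct a quadratic polynomial $F_j$ in the variables
$(f(J))_{|J|\le j}$, with positive definite quadratic part in these
variables, such that for all $f\in\Gamma^1$:
\begin{quote}
$F_j(f)\ge0$, with equality if and only if $f$ agrees with some
$v_{a,S}$ on all sets of size at most $j$.
\end{quote}
The polynomial $F_r$ then defines the required empty ellipsoid.

Take $F_1(f)=\sum_{|J|\le1}(\|f(J)\|^2-1)$. For $f\in\Gamma^1$, the
vector $f(\emptyset)$ is integral with coordinate sum $1$, and each
$f(\{i\})$ is congruent to it modulo $2\Z^k$. None of these integer
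vectors is zero, so $F_1(f)\ge0$. Equality holds exactly when, for some
$a$, we have $f(\emptyset)=e_a$ and $f(\{i\})=\pm e_a$ for all $i$. These
are precisely the restrictions of the $v_{a,S}$.

For $j\ge2$, let $\ell_j$ be the linear form on $\R^k$ with
$\ell_j(e_a)=\|X_je_a\|^2$, and put
\[
F_j(f)=C\,F_{j-1}(f)+\sum_{|J|=j}
\Bigl(\|X_jf(J)\|^2-\ell_j(f(\emptyset))\Bigr),\qquad C>0 .
\]
The restrictions of the elements of $\Gamma^1$ to sets of size less than
$j$ form a discrete set, on which $F_{j-1}$ grows quadratically. Hence
there is a $\delta>0$ such that
$F_{j-1}(f)\ge\delta(1+\|f(\emptyset)\|)$ whenever $f\in\Gamma^1$ and
$F_{j-1}(f)\ne0$. For large $C$ it follows that $F_j(f)>0$ for all
such~$f$.

Suppose instead that $F_{j-1}(f)=0$, so that $f$ agrees with some
$v=v_{a,S}$ on all sets of size less than $j$. Then $g=f-v\in\Gamma$ has
$\hat g(I)=0$ for $|I|<j$. Consequently $g(J)=\hat g(J)\in M_j$ for
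$|J|=j$. Since $v(J)=\pm e_a$ and $f(\emptyset)=e_a$, inequality
\eqref{eq:interior} shows that the term of $F_j(f)$ indexed by $J$ is
nonnegative, and is zero only if $f(J)=v(J)$. Conversely, $F_j$ vanishes
at every $v_{a,S}$. This completes the induction.
\end{proof}

With $k=1$, $\Lambda=\Z$ and $X_j=\frac12-2^{-j}$, we obtain the first
inequality of Theorem~\ref{thm:lower}. For the second, observe that
\[
\prod_{j=2}^r2^{(j-1)\binom rj}=2^{r2^{r-1}-2^r+1}
=\frac{(d+1)^{(d+1)/2}}{2^d},
\]
and that $\log(1-t)\ge-2t$ for $0\le t\le3/4$, so that
\[
\sum_{j=2}^r\binom rj\log\bigl(1-2^{1-j}\bigr)\ge-4\Bigl(\frac32\Bigr)^r
\ge-4(d+1)^{0.585}.
\]
The assertion for arbitrary $d$ is the case $\Lambda_0=\Z$, $x_1=1/2$,
$\gamma=1/2$ of the following statement.

\begin{proposition}\label{prop:alld}
Let $\gamma>0$. Suppose that the Voronoi cell of some lattice
$\Lambda_0\subset\R^{k_0}$ contains vectors $x_1,\dots,x_{k_0}$ with
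\[
|\det(x_1,\dots,x_{k_0})|\ge\bigl(\gamma\sqrt{k_0}\,\bigr)^{k_0}
\det\Lambda_0 .
\]
Then $\mv(d)\ge(\gamma\sqrt d\,)^d\,e^{-O(d^{4/5})}$, where the implied
constant depends on $k_0$ and $\gamma$.
\end{proposition}

\begin{proof}
Let $H$ be a Hadamard matrix of order $m$, and put $k=mk_0$ and
$\Lambda=\Lambda_0^m$. The columns of $X=H\otimes(x_1,\dots,x_{k_0})$ lie
in $V=V(\Lambda)=V(\Lambda_0)^m$, and
$|\det X|\ge(\gamma\sqrt k\,)^k\det\Lambda$.

We round these columns. Let $n\ge4$. With all columns but one held fixed,
the determinant is a linear form $\ell$ in the remaining one. Let $z$
maximize $\ell$ on $V$; by symmetry $\ell(z)=\max_V|\ell|$. The
translates of $\frac1nV$ by $\frac1n\Lambda$ cover $\R^k$, so there is a
point
\[
x'\in\tfrac1n\Lambda\cap\Bigl(\bigl(1-\tfrac2n\bigr)z+\tfrac1nV\Bigr).
\]
It lies in $(1-\frac1n)V$ and satisfies $\ell(x')\ge(1-\frac3n)\ell(z)$.
Replace the column by $x'$, and treat the other columns in turn. For
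$n=2^j$ the result is a matrix $X_j$ as in
Proposition~\ref{prop:construction}, with
$|\det X_j|\ge(1-3\cdot2^{-j})^k|\det X|$. Writing $N=k2^r$, we get
\begin{align*}
\log\mv(N-1)
&\ge k\sum_{j=2}^r\binom rj
\Bigl(j\log2+\log(\gamma\sqrt k\,)-6\cdot2^{-j}\Bigr)\\
&\ge N\log(\gamma\sqrt N\,)-(r+1)k\log(\gamma\sqrt k\,)-rk\log2
-6k\Bigl(\frac32\Bigr)^r .
\end{align*}

Given a large $d$, choose $r$ with $\sqrt d\le2^r<2\sqrt d$, and let $m$
be the largest Hadamard order for which $N\le d$. Then
$k=\Theta(\sqrt d\,)$, and (H1) gives $d-N=O(2^rm^{0.525})=O(d^{0.77})$.
Also $k(3/2)^r=O(d^{0.793})$. So the last expression is
$d\log(\gamma\sqrt d\,)-O(d^{4/5})$, and $\mv(d)\ge\mv(N-1)$.
\end{proof}

\section*{Proof of Theorem 2}

For a primitive sublattice $\Lambda'\subset\Lambda$, let
$\Lambda/\Lambda'$ be the projection of $\Lambda$ onto the orthogonal
complement of $\Lambda'$. Approximating a point first in this projection
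and then within a coset of $\Lambda'$ shows that
\begin{equation}\label{eq:split}
\mu(\Lambda)^2\le\mu(\Lambda')^2+\mu(\Lambda/\Lambda')^2 .
\end{equation}
Every lattice has a \textit{canonical filtration}
$\{0\}=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_t=\Lambda$ by
primitive sublattices, in which $\Lambda_i/\Lambda_{i-1}$ is $\delta_i$
times a stable lattice and $0<\delta_1<\dots<\delta_t$; see \cite{Gra84}
or \cite[Section~2]{RS24}. It was used to estimate covering radii in
\cite{RS24} and \cite{Dad19}. We use it to place the Voronoi cell inside
a small ellipsoid.

\begin{lemma}\label{lem:ellipsoid}
For every lattice $\Lambda\subset\R^d$ there is a linear map $A$ with
$\det A=1/\det\Lambda$ such that $\|Ax\|\le\sigma\sqrt d$ for all
$x\in V(\Lambda)$.
\end{lemma}

\begin{proof}
Let $d_i$ be the rank of $\Lambda_i/\Lambda_{i-1}$ and $\pi_i$ the
orthogonal projection onto its span. Since
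$\det\Lambda=\prod_i\delta_i^{d_i}$, the map $A=\sum_i\delta_i^{-1}\pi_i$
has the right determinant. A point $x\in V(\Lambda)$ satisfies
$2\langle x,v\rangle\le\|v\|^2$ for all $v\in\Lambda_i$. Hence its
projection onto the span of $\Lambda_i$ lies in $V(\Lambda_i)$. By
\eqref{eq:split},
\[
\sum_{l\le i}\|\pi_lx\|^2\le\mu(\Lambda_i)^2
\le\sigma^2\sum_{l\le i}d_l\delta_l^2\qquad(1\le i\le t).
\]
Multiply this by $\delta_i^{-2}-\delta_{i+1}^{-2}>0$, reading
$\delta_{t+1}^{-2}$ as $0$, and sum over $i$. The outcome is
$\sum_l\delta_l^{-2}\|\pi_lx\|^2\le\sigma^2\sum_ld_l$, that is,
$\|Ax\|^2\le\sigma^2d$.
\end{proof}

Now let $L$ be a Delone simplex of $\Lambda$ with vertices
$v_0,\dots,v_d$ and circumcenter $c$. Each $v_i$ is a lattice point
nearest to $c$, so $c-v_i\in V(\Lambda)$. The $d+1$ vectors
$(A(c-v_i),\sigma)\in\R^{d+1}$ therefore have length at most
$\sigma\sqrt{d+1}$. Their determinant is, up to sign, $\sigma$ times the
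relative volume of $L$. Hadamard's inequality bounds it by
$\sigma^{d+1}(d+1)^{(d+1)/2}$, and Theorem~\ref{thm:upper} follows.

\section*{Proof of Theorem 3}

In view of Theorem~\ref{thm:upper}, it suffices to verify the hypothesis
of Proposition~\ref{prop:alld} for each $\gamma$ with $0<\gamma<\sigma$.
We first find a Voronoi cell whose longest vectors are evenly spread.
The reduction to local maxima is due to Shapira and Weiss \cite{SW16},
and the conclusion is a form of the eutaxy of covering maxima studied in
\cite{DSV12}.

\begin{lemma}\label{lem:eutaxy}
Let $0<\gamma<\sigma$. There are a stable lattice $\Lambda\subset\R^k$
with $\mu=\mu(\Lambda)>\gamma\sqrt k$, vectors
$x_1,\dots,x_p\in V(\Lambda)$ of length $\mu$, and numbers
$\lambda_i\ge0$ such that $\sum_i\lambda_ix_ix_i^t=\mu^2I_k$.
\end{lemma}

\begin{proof}
We use three standard facts \cite[Section~2]{RS24}. The stable lattices
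in $\R^k$ form a compact set. If a stable lattice $\Lambda$ has a
primitive sublattice $\Lambda'$ of determinant $1$ and rank strictly
between $0$ and $k$, then $\Lambda'$ and $\Lambda/\Lambda'$ are stable.
If it has none, then all nearby lattices of determinant $1$ are stable.

Let $k$ be the least dimension in which some stable lattice has covering
radius greater than $\gamma\sqrt k$. Let $\Lambda$ maximize the covering
radius among the stable lattices in $\R^k$. By \eqref{eq:split} and the
minimality of $k$, there is no sublattice $\Lambda'$ as above. So
$\Lambda$ is a local maximum of the covering radius among all lattices of
determinant $1$.

Take a point $c$ at distance $\mu$ from $\Lambda$, let $v_1,\dots,v_p$ be
its nearest lattice points, and put $x_i=c-v_i\in V(\Lambda)$. It is
enough to show that $(\mu^2/k)I_k$ lies in the convex hull of the
matrices $x_ix_i^t$. Otherwise there is a symmetric matrix $B$ with
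$x_i^tBx_i>(\mu^2/k)\tr B$ for all $i$. Subtracting a multiple of $I_k$,
we may assume that $\tr B=0$. For small $\varepsilon>0$, the lattice
$e^{\varepsilon B}\Lambda$ then has determinant $1$ and lies at distance
greater than $\mu$ from $e^{\varepsilon B}c$. This contradicts local
maximality.
\end{proof}

The lemma need not provide $k$ orthogonal vectors of length $\mu$ in
$V(\Lambda)$. We show that this defect disappears, as far as determinants
are concerned, in high Cartesian powers.

Let $K\subset\R^k$ be a convex body symmetric about the origin, with
norm $\|\cdot\|_K$. A \textit{block matrix} is a real square matrix $A$
of order $mk$, for some $m\ge1$, whose $i$th row is read as a sequence of
$m$ blocks $a_{i1},\dots,a_{im}\in\R^k$. Define
\[
\Phi=\Phi(K)=\sup\bigl\{|\det A|^{1/(mk)}\;:\;m\ge1,\
\|a_{iy}\|_K\le m^{-1/2}\text{ for all }i,y\bigr\}.
\]
This number is positive, and by Hadamard's inequality it is at most the
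circumradius of $K$. Rescaling rows shows that every block matrix
satisfies
\begin{equation}\label{eq:max}
|\det A|\le\Phi^{mk}\prod_i\Bigl(\sqrt m\,\max_y\|a_{iy}\|_K\Bigr).
\end{equation}

\begin{proposition}\label{prop:powers}
If $K$ contains Euclidean unit vectors $x_1,\dots,x_p$ such that
$\sum_i\lambda_ix_ix_i^t=I_k$ for some $\lambda_i\ge0$, then
$\Phi(K)\ge1$.
\end{proposition}

\begin{proof}
We strengthen \eqref{eq:max} twice and then apply the result to a
suitable matrix. Both strengthenings use the following operation. Given
orthogonal $n\times n$ matrices $P_i$ $(1\le i\le mk)$ and $Q_y$
$(1\le y\le m)$, the \textit{twist} of $A$ is the block matrix of order
$nmk$ whose row $(i,\alpha)$ has
\[
(P_iQ_y)_{\alpha\beta}\;a_{iy}
\]
as its block $(y,\beta)$. It arises from $A\otimes I_n$ by orthogonal
transformations of the rows and of the columns, so its determinant is
$\pm(\det A)^n$. In the first two steps we may assume that $A$ has no
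zero row.

\smallskip
\textit{Step 1.} Let $S_i=\{y:a_{iy}\ne0\}$ and $s_i=|S_i|$. We claim
that
\begin{equation}\label{eq:sparse}
|\det A|\le\Phi^{mk}\prod_i\Bigl(\sqrt{s_i}\,\max_y\|a_{iy}\|_K\Bigr).
\end{equation}
Passing to a direct sum of copies of $A$ raises both sides to the same
power. By (H2) we may therefore assume that there is a Hadamard matrix
$H$ of order $m$.

Let $G=\Z/s_1\Z\times\dots\times\Z/s_{mk}\Z\times\Z/2^t\Z$ and $n=|G|$,
where $t$ is so large that every $n/s_i$ is a Hadamard order. Let $G_i$
be the subgroup on which the $i$th coordinate vanishes. Choose
$g_1,\dots,g_m\in G$ so that, for each $i$, the elements $g_y$ with
$y\in S_i$ have distinct $i$th coordinates. These elements then
represent the $s_i$ cosets of $G_i$.

Index rows and columns by $G$. Let $P_i$ be block diagonal, with a
Hadamard matrix multiplied by $\sqrt{s_i/n}$ on each coset of $G_i$. Let
$Q_y$ be the permutation matrix of translation by $g_y$, so that
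$(P_iQ_y)_{\alpha\beta}=(P_i)_{\alpha,\beta-g_y}$. This entry is
$\pm\sqrt{s_i/n}$ if $\beta-\alpha\in g_y+G_i$, and is zero otherwise.
Thus for given $i,\alpha,\beta$ it is nonzero for exactly one $y\in S_i$.

Form the twist, and combine its blocks by means of the orthogonal matrix
$H/\sqrt m$. We obtain a block matrix with determinant $\pm(\det A)^n$
whose row $(i,\alpha)$ has block $(z,\beta)$ equal to
\[
\frac1{\sqrt m}\sum_{y\in S_i}H_{yz}\,(P_iQ_y)_{\alpha\beta}\,a_{iy}.
\]
This block is $\pm\sqrt{s_i/(nm)}\,a_{iy}$ for a single $y$. There are
$nm$ blocks in each row, so \eqref{eq:max} for the new matrix is the
$n$th power of \eqref{eq:sparse}.

\smallskip
\textit{Step 2.} Next we claim that
\begin{equation}\label{eq:euclid}
|\det A|\le\Phi^{mk}\prod_i\Bigl(\sum_y\|a_{iy}\|_K^2\Bigr)^{1/2}.
\end{equation}
For every Hadamard order $h$ there are orthogonal matrices $B_1,B_2,B_3$
of order $h^2$ such that all entries of $B_uB_w^t$ are $\pm1/h$ when
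$u\ne w$. This is the construction of mutually unbiased bases in
\cite{WB05}: partition $(\Z/h\Z)^2$ in three ways, according to the first
coordinate, the second coordinate, or their sum. On each class of the
$u$th partition place the rows of a Hadamard matrix divided by $\sqrt h$,
and let these vectors be the rows of $B_u$. The stated property holds
because classes of different partitions have exactly one common point.

Let $E=\{(i,y):a_{iy}\ne0\}$. For each $e=(i',y')\in E$ choose a Hadamard
order $h_e$ and corresponding matrices $B_1^e,B_2^e,B_3^e$, and put
\[
P_i^e=\begin{cases}B_1^e&\text{if }i=i',\\ B_2^e&\text{otherwise,}
\end{cases}\qquad
Q_y^e=\begin{cases}(B_1^e)^t&\text{if }y=y',\\ (B_3^e)^t&\text{otherwise.}
\end{cases}
\]
Then $P_i^eQ_y^e$ is the identity if $(i,y)=e$, and otherwise all its
entries are $\pm1/h_e$. Let $P_i=\bigotimes_eP_i^e$ and
$Q_y=\bigotimes_eQ_y^e$, which have order $n=\prod_eh_e^2$. For
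$(i,y)\in E$, each row of $P_iQ_y$ has $n/h_{iy}^2$ nonzero entries, all
of absolute value $h_{iy}/\sqrt n$. Applying \eqref{eq:sparse} to the
twist and taking $n$th roots gives
\[
|\det A|\le\Phi^{mk}\prod_i\biggl(\Bigl(\sum_{y\in S_i}h_{iy}^{-2}
\Bigr)^{1/2}\max_{y\in S_i}h_{iy}\|a_{iy}\|_K\biggr).
\]
By (H1) we can choose $h_{iy}=(1+o(1))\,T/\|a_{iy}\|_K$ as $T\to\infty$.
In the limit we obtain \eqref{eq:euclid}.

\smallskip
\textit{Step 3.} The $p\times k$ matrix with rows $\sqrt{\lambda_i}\,x_i$
has orthonormal columns. Complete it to an orthogonal $p\times p$ matrix
$O$, with rows $(\sqrt{\lambda_i}\,x_i,z_i)$. (The vectors
$z_i\in\R^{p-k}$ are known as a Naimark complement.) Note that
$\lambda_i+\|z_i\|^2=1$.

Let $X$ be any block matrix of order $n=mk$ whose blocks have $K$-norm at
most $m^{-1/2}$, and let $X_1,\dots,X_n$ be its rows. Define a block
matrix $A$ of order $pn$, with rows indexed by pairs $(i,\alpha)$, where
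$1\le i\le p$ and $1\le\alpha\le n$. The first $n$ blocks of row
$(i,\alpha)$ are zero, except that block $\alpha$ is
$\sqrt{\lambda_i}\,x_i$. The remaining $(p-k)m$ blocks are those of
$z_{i,1}X_\alpha,\dots,z_{i,p-k}X_\alpha$. Up to a permutation of columns,
\[
A=(O\otimes I_n)\,\diag(I_{kn},\,I_{p-k}\otimes X),
\]
so $|\det A|=|\det X|^{p-k}$. In row $(i,\alpha)$, the squared $K$-norms
of the blocks add up to at most $\lambda_i+\|z_i\|^2=1$. Hence
\eqref{eq:euclid} yields $|\det X|^{(p-k)/n}\le\Phi^p$. The supremum over
$m$ and $X$ gives $\Phi^{p-k}\le\Phi^p$, and therefore $\Phi\ge1$.
\end{proof}

To finish the proof of Theorem~\ref{thm:limit}, let $0<\gamma<\sigma$ and
take $\Lambda$ from Lemma~\ref{lem:eutaxy}. Proposition~\ref{prop:powers}
applies to $K=V(\Lambda)/\mu$. Since $\gamma\sqrt k/\mu<1$, there is a
block matrix $X$ of some order $mk$, with blocks of $K$-norm at most
$m^{-1/2}$, such that $|\det X|^{1/(mk)}>\gamma\sqrt k/\mu$. The rows of
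$\mu\sqrt m\,X$ lie in $V(\Lambda)^m=V(\Lambda^m)$, and their determinant
exceeds $(\gamma\sqrt{mk}\,)^{mk}$ in absolute value. The lattice
$\Lambda^m$ has determinant $1$, so Proposition~\ref{prop:alld} gives
$\liminf\mv(d)^{1/d}/\sqrt d\ge\gamma$. Letting $\gamma$ tend to $\sigma$
completes the proof.

\section*{Remarks on related problems}

\begin{enumerate}

\item
Let $\dt(d)$ be the least number of translation classes of simplices in a
Delone triangulation of a $d$-dimensional lattice. It is shown in
\cite{SSV07} that $\dt(d)=\Omega(2^d/\sqrt d\,)$, and that
$\dt(d)\le c^dd!$ for some $c<1$ and all $d\ge5$. The relative volumes of
the classes add up to $d!$. Hence Theorem~\ref{thm:upper}, Stirling's
formula and \eqref{eq:sigma} give the super-exponential bound
\[
\dt(d)\ge\frac{d!}{\sigma^d(d+1)^{(d+1)/2}}
\ge\biggl(\frac{\sqrt d}{e\sigma}\biggr)^d\ge\bigl(0.61\sqrt d\,\bigr)^d .
\]
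So $\log\dt(d)=\Theta(d\log d)$. Whether $\dt(d)$ is closer to $d^{d/2}$
or to $d^d$ remains open.

\item
Any improvement of the bound on $L_{\rm sym}$ carries over to $\mv(d)$.
Kipp and Milman report in \cite[Section~5]{KM26}, without giving details,
that computer-assisted optimization raises their exponent $1.0704$ to
about $1.228$. This would confine the limit in Theorem~\ref{thm:limit}
to the interval $[0.5,\,0.508]$.

\item
Proposition~\ref{prop:powers} does not involve lattices. By John's
theorem, its hypothesis holds when the unit ball is the ellipsoid of
least volume containing $K$, and then $\Phi(K)=1$. Since
$\Phi(TK)=|\det T|^{1/k}\Phi(K)$ for invertible linear maps $T$, it
follows that $\Phi(K)$ is always the radius of a ball with the same
volume as that least ellipsoid. Our proof gives no useful estimate of how
large $m$ must be in order to approach $\Phi(K)$.

\end{enumerate}

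\end{document}
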